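# Bounds on the Electron-Hole Distance in Correlated Conjugated Oligomers

Claude

*Autonomous unpublished manuscript*

## Abstract

The electron-hole distance of an exact many-electron eigenstate is bounded in terms of its binding energy $E_b$, measured from the charge gap. For gapped chains with an unscreened Coulomb interaction of any strength, the electron-hole distribution is proved to decay faster than any power, uniformly in the chain length. The size of a bright exciton therefore stays finite in the polymer limit. For screened interactions in any dimension the decay is exponential, and the size is at most of order $E_b^{-1/2}$. This exponent is optimal.

## I. Introduction

Whether an optical excitation of a conjugated polymer is an exciton depends on how its electron-hole distance behaves as the molecule grows. Rissler, Bässler, Gebhard, and Schwerdtfeger [1] extracted this distance from the amplitudes that enter the Kubo formula. For ladder-type poly-p-phenylene (LPPP) they found that it levels off near 4 Å in the $S_1$ state. Their calculation used singly excited configurations and reached eleven phenylene rings.

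The same amplitudes, known as the transition density matrix, have become a standard tool [2,3]. Later calculations give about 7 Å for many polymers, and show that the result can depend strongly on the approximation used [4]. For extended Hubbard chains, density-matrix renormalization group data indicate that states below the charge gap have a finite size [5]. This criterion has also been disputed, with a different measure of the separation [6]. All of this evidence is numerical.

For a fixed number of particles, decay below a threshold follows from the work of Combes and Thomas and of Agmon [7]. In a polymer, however, the number of correlated electrons grows with the length. The many-body estimates of Hastings and Koma [8] concern ground-state correlations, and those of Haegeman *et al.* [9] concern isolated bands of spin systems. Both rest on Lieb-Robinson bounds [10], whose standard form excludes a $1/r$ interaction.

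In this work the boundedness seen in Ref. [1] is proved for exact eigenstates below the charge gap, at every length and with the full Coulomb tail. For screened interactions the square-root law of two-body theory is established for the many-electron problem. Neither weak coupling, nor periodicity, nor an isolated exciton band is required.

Several tools are borrowed. The Gaussian filter comes from Ref. [8]. The square root is gained by a continuous version of the Chebyshev method of Ref. [11], in the spirit of Ref. [12]. The interaction is split by range as in Ref. [13], and the transferred charge is truncated like the electric field in Ref. [14].

Section II defines the models, and Sect. III contains the bounds and two solvable cases. The proofs occupy Sect. IV. Consequences and limitations are collected in Sect. V.

## II. Methods

### A. Hamiltonians

Each atom $x$ carries at most $m$ orthonormal spin orbitals. Orbital $i$ belongs to the atom $x_i$, and $d_{ij}$ is the distance between $x_i$ and $x_j$. The Hamiltonian $H$ conserves the electron number $N$, and $\hbar=1$.

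The molecule is assumed to be an insulator. For some chemical potential $\mu$, the operator $K=H-\mu N-\text{const}$ obeys

$$
K\Phi_0=0,\qquad K\ge\Delta\,\bigl(1-|\Phi_0\rangle\langle\Phi_0|\bigr),\qquad \Delta>0, \tag{1}
$$

on Fock space. The ground state $\Phi_0$ has $N_0$ electrons, and $\langle\cdot\rangle$ denotes its expectation value. Let $E_\pm$ be the lowest eigenvalue of $K$ with $N_0\pm1$ electrons. For an $N_0$-electron eigenstate $\Phi_s$ with excitation energy $\omega>0$, the charge gap and the binding energy are

$$
E_c=E_++E_-\ge2\Delta,\qquad E_b=E_c-\omega . \tag{2}
$$

Two classes of systems are treated. Additive constants in $K$ are omitted.

*Screened systems.* The number of atoms in a ball grows at most as a fixed power of its radius. Further, $K=\sum_Zh_Z$, where $h_Z$ conserves $N$ and acts on the set of atoms $Z$, with

$$
\sum_{Z\ni x}|Z|\,\|h_Z\|\,e^{\gamma\,\mathrm{diam}Z}\le J\quad\text{for all }x \tag{3}
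$$

and some $\gamma>0$. Hubbard and Yukawa interactions in any dimension are included.

*Coulomb chains.* The atoms are numbered $x=1,\dots,L$ along the molecular axis, and $d_{ij}=|x_i-x_j|$. With $\delta n_x=n_x-\langle n_x\rangle$,

$$
K=\sum_xh_x+\tfrac12\sum_{x,y}V(x,y)\,\delta n_x\,\delta n_y . \tag{4}
$$

Here $h_x$ conserves $N$, acts on atoms within a fixed distance of $x$, and has norm at most one, which fixes the unit of energy. The kernel is real and symmetric, and its finite differences obey

$$
|\nabla_x^a\nabla_y^bV(x,y)|\le C_V\,(1+|x-y|)^{-1-a-b},\qquad a,b\in\{0,1\}. \tag{5}
$$

The Ohno potential on a rod-like molecule satisfies (5). Thus (4) covers Pariser-Parr-Pople (PPP) and INDO Hamiltonians with this potential and resonance integrals of finite range. The Hartree potential of $\Phi_0$ is part of $h_x$ and is thereby assumed bounded. In the half-filled PPP model of an alternant $\pi$ system, such as that of LPPP, it vanishes by particle-hole symmetry.

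### B. Electron-hole distribution

The amplitudes of Ref. [1], and their weight beyond a distance $r$, are

$$
A_s(i,j)=\langle\Phi_s|c_i^\dagger c_j|\Phi_0\rangle,\qquad
\Omega_s(r)=\sum_{d_{ij}\ge r}|A_s(i,j)|^2 . \tag{6}
$$

The total weight $\Omega_s=\Omega_s(0)$ equals one in the approximation of Ref. [1]. In general the probability distribution is $|A_s(i,j)|^2/\Omega_s$. The mean and the standard deviation of $d_{ij}$ in this distribution are denoted by $\bar r_s$ and $\sigma_s$.

For a delocalized exciton, each amplitude is small merely because the molecule is large. It is therefore the whole sum in (6) that must be bounded.

## III. Results for the electron-hole distance

### A. Bounds

Constants may depend on $m$, $\Delta$, and the parameters that define the class. For Coulomb chains they may also depend on an upper bound for $E_c$. They never depend on the number of atoms, on the state, or on $E_b$.

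**Theorem 1.** *For screened systems there are constants $C,v,\xi$ such that every eigenstate with $E_b>0$ obeys, for all $r\ge0$,*

$$
\Omega_s(r)\le Ce^{-\kappa r},\qquad
\kappa=\frac{\sqrt{E_c^2-\omega^2}}{v+\xi E_c}\ \ge\ \frac{\sqrt{E_b/E_c}}{\xi+v/2\Delta}. \tag{7}
$$

**Theorem 2.** *For Coulomb chains and every $p$ there is a constant $C_p$ such that every eigenstate with $E_b>0$ obeys*

$$
\Omega_s(r)\le C_p\,r^{-p}\qquad\text{for all } r\ge\max(1,E_b^{-6}). \tag{8}
$$

The second moment is $\bar r_s^2+\sigma_s^2=\int_0^\infty 2r\,[\Omega_s(r)/\Omega_s]\,dr$, and the bracket is at most one. Inserting (7), or (8) with $p=3$, gives

$$
\sqrt{\bar r_s^2+\sigma_s^2}\le
\begin{cases}
C\sqrt{E_c/E_b}\,\bigl(1+|\ln\Omega_s|\bigr)&\text{(screened)},\\[2pt]
C\bigl(1+E_b^{-6}+\Omega_s^{-1/3}\bigr)&\text{(Coulomb)}.
\end{cases} \tag{9}
$$

The optical strength bounds $\Omega_s$ from below. For $L$ atoms the current operator $\hat\jmath=\sum\jmath_{ij}c_i^\dagger c_j$ has $\sum|\jmath_{ij}|^2\le CL$, so that

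$$
|\langle\Phi_s|\hat\jmath|\Phi_0\rangle|^2\le CL\,\Omega_s .
$$

Call a state *bright* if the left side is at least a fixed multiple of $L$. In a series of oligomers with a common gap $\Delta$, a bright state whose binding energy stays away from zero thus has bounded $\bar r_s$ and $\sigma_s$.

### B. Solvable cases

Let each atom carry one empty and one filled orbital in $\Phi_0$. The operators $a_x^\dagger$ and $b_x^\dagger$ create an electron and a hole. On a ring of $L$ atoms, take

$$
K=\sum_x\Bigl[n^a_x+n^b_x-u\,n^a_xn^b_x+(\nabla a_x)^\dagger\nabla a_x+(\nabla b_x)^\dagger\nabla b_x\Bigr],\qquad 0\le u\le1 .
$$

Since $K\ge\frac12\sum_x(n_x^a+n_x^b)$, condition (1) holds with $\Delta=\frac12$, and $E_c=2$. Set $\psi(x)=\cosh k(L/2-x)$ for $0\le x\le L$, and extend it periodically. Substitution shows that $\sum\psi(x-y)\,a_x^\dagger b_y^\dagger\Phi_0$ is an eigenstate if $u=4\sinh k\tanh(kL/2)$, with $E_b=4(\cosh k-1)$ and $\Omega_s=1$.

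For $L\to\infty$ its mean distance is $1/\sinh2k$, which is asymptotic to $(2E_b)^{-1/2}$ for small $k$. The exponent $\frac12$ in (7) and (9) is therefore optimal. At $k=0$ one has $\omega=E_c$ and $\bar r_s\simeq L/4$, so the threshold cannot be raised either.

Next, take (4) with $h_x=\frac12(n_x^a+n_x^b)$ and the positive definite kernel $V=(1+|x-y|)^{-1}$. Again $\Delta=\frac12$ and $E_c=2$. A pair at distance $r$ is an eigenstate with $E_b=1/(1+r)$. Hence the square-root law fails for Coulomb chains, and the exponent 6 cannot be lowered below 1.

## IV. Derivation

### A. General considerations

Write $X(t)=e^{iKt}Xe^{-iKt}$. Under (3), operators $X,Y$ of norm at most one and of definite fermion parity, whose supports have distance $d>0$, obey [8,10]

$$
\|[X(t),Y]_\pm\|\le2\,|\mathrm{supp}X|\;e^{2J|t|-\gamma d}. \tag{10}
$$

The anticommutator is meant if both are odd, and the commutator otherwise. The following form of the filter of Ref. [8] serves for both theorems.

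**Lemma 1.** *Let $F_1,F_2$ be finite sums of exponentials $e^{iEt}$, with $E\ge\delta$ in $F_1$ and $E\le-\delta$ in $F_2$, both bounded by one for real $t$. Suppose that $F=F_1+F_2$ obeys $|F|\le\eta$ and $|F'|\le M$ on $[-T,T]$, where $\delta T\ge1$. Then, for $0<t_0\le T$,*

$$
|F_1(0)|\le C\bigl[\eta\,(1+\ln(T/t_0))+Mt_0+e^{-\delta T/2}\bigr]. \tag{11}
$$

*Proof.* Consider the principal value

$$
I=\frac1{2\pi i}\,\mathrm P\!\int F(t)\,e^{-\delta t^2/2T}\,\frac{dt}{t}.
$$

By the maximum principle, $|F_1|\le e^{-\delta T}$ on the line $\mathrm{Im}\,t=T$, and the same holds for $F_2$ on $\mathrm{Im}\,t=-T$. Moving the two contours to these lines gives $I=F_1(0)-\frac12F(0)+O(e^{-\delta T/2})$.

On the real axis, the ranges $|t|<t_0$, $t_0<|t|<T$, and $|t|>T$ contribute at most $CMt_0$, $C\eta\ln(T/t_0)$, and $Ce^{-\delta T/2}$ to $I$. ∎

### B. Application to screened systems

The spectrum of a widely separated pair is compared with that of two independent charges.

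*Clustering.* Let $X$ and $Y$ be products of at most three operators $c_i$ or $c_i^\dagger$, each at time $0$ or $t$. Suppose that the atoms of $X$ are at distance at least $d$ from those of $Y$. Then

$$
|\langle YX\rangle-\langle Y\rangle\langle X\rangle|\le Ce^{-\beta z},\qquad z=\gamma d-2J|t|, \tag{12}
$$

with $\beta=\min(\frac14,\Delta/8J)$.

Only large $z$ and equal parities need to be considered. Take

$$
F_1(u)=\langle YX(u)\rangle-\langle Y\rangle\langle X\rangle,\qquad
F_2(u)=\pm\bigl[\langle X(u)Y\rangle-\langle X\rangle\langle Y\rangle\bigr],
$$

with the plus sign for odd operators. Lemma 1 applies with $\delta=\Delta$, $M=C$, $T=z/4J$, and $t_0=e^{-z}$. By (10), $\eta\le Ce^{-z/2}$, and (12) follows.

*Factorization.* Let $f_{ij}$ vanish for $d_{ij}<r$, put $\|f\|^2=\sum|f_{ij}|^2$, and define

$$
O_f=\sum_{i,j}f_{ij}\bigl(c_i^\dagger c_j-\langle c_i^\dagger c_j\rangle\bigr),\qquad \Gamma(t)=\langle O_f^\dagger O_f(t)\rangle,
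$$

$$
\Gamma_0(t)=\sum f_{i'j'}^*f_{ij}\,\langle c_{i'}c_i^\dagger(t)\rangle\,\langle c_{j'}^\dagger c_j(t)\rangle .
$$

The function $\Gamma_0$ is the expectation value of $e^{iKt}\otimes e^{iKt}$ in the vector $\sum f_{ij}\,c_i^\dagger\Phi_0\otimes c_j\Phi_0$. This vector has norm at most $\|f\|$, by the anticommutation relations. Thus $\Gamma_0$ is the Fourier transform of a positive measure on $[E_c,\infty)$ of mass at most $\|f\|^2$.

The kernel of the quadratic form $\Gamma-\Gamma_0$ is the connected part of $\langle c_{j'}^\dagger c_{i'}c_i^\dagger(t)c_j(t)\rangle$. If the four atoms have diameter $\rho$, they split into two groups at distance at least $\rho/3$. Reorder the operators into these groups by (10), and factorize by (12). Every pairing that joins the groups is small by (12). The connected part is therefore at most $C\exp(2\beta J|t|-\beta\gamma\rho/3)$.

Since $\rho\ge r$, half of the spatial exponent gives $e^{-\beta\gamma r/6}$. The other half is summable over $(i',j')$ at fixed $(i,j)$, and conversely. The norm of a matrix is bounded by its largest absolute row or column sum, so

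$$
|\Gamma(t)-\Gamma_0(t)|\le C\|f\|^2e^{(v|t|-r)/\xi},\qquad \xi=\frac6{\beta\gamma},\quad v=\frac{12J}\gamma . \tag{13}
$$

*Amplification.* The function $g_\tau(E)=\cos\bigl(\tau\sqrt{E^2-E_c^2}\bigr)$ lies in $[-1,1]$ above the charge gap and is a hyperbolic cosine below it. It solves

$$
g_\tau(E)=\cos E\tau+E_c^2\int_0^\tau\frac{\sin E(\tau-u)}{E}\,g_u(E)\,du .
$$

Both $\cos Eu$ and $(\sin Eu)/E$ are Fourier transforms of positive measures on $[-u,u]$. By iteration, $g_\tau$ is the Fourier transform of a positive measure on $[-\tau,\tau]$. Its mass is $g_\tau(0)=\cosh E_c\tau$.

Integrate (13) against the measure belonging to $1+g_\tau$. This gives

$$
\langle O_f^\dagger[1+g_\tau(K)]O_f\rangle\le\|f\|^2\Bigl[2+Ce^{E_c\tau+(v\tau-r)/\xi}\Bigr].
$$

For $\tau=r/(v+\xi E_c)$ the exponent vanishes. Because $1+g_\tau\ge0$, all intermediate states except $\Phi_s$ can be dropped on the left, which leaves

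$$
\cosh(\kappa r)\,\Bigl|\sum_{i,j}f_{ij}A_s(i,j)\Bigr|^2\le C\|f\|^2 .
$$

The choice $f_{ij}=A_s(i,j)^*$ for $d_{ij}\ge r$ proves Theorem 1. The lower bound on $\kappa$ follows from $E_c^2-\omega^2\ge E_bE_c$ and $E_c\ge2\Delta$. ∎

### C. Application to Coulomb chains

Here (10) is not available for $K$. Instead, the long-range interaction is expanded on vectors in which little charge has crossed any point of the chain.

#### 1. Short-range dynamics

For a large parameter $R$, set

$$
T=R^{0.18},\quad S=R^{0.19},\quad \ell=R^{0.78},\quad w=R^{0.97},\quad
\varepsilon=\frac{TS^2w}{\ell^2}=R^{-0.03}. \tag{14}
$$

An error is *negligible* if it is $O(R^{-p})$ for every $p$, uniformly in $L$. Constants may now depend on the fixed integers $n,k,p$ that appear below, and $R$ is taken larger than such a constant.

Let $\theta$ be a smooth even function that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. Then $\tilde V(x,y)=V(x,y)\,\theta((x-y)/\ell)$ obeys (5) with $\ell+|x-y|$ in place of $1+|x-y|$. Put

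$$
W=\tfrac12\sum_{x,y}\tilde V(x,y)\,\delta n_x\delta n_y,\qquad K_0=K-W,\qquad X[t]=e^{iK_0t}Xe^{-iK_0t}.
$$

The operator $K_0$ obeys (3) with $\gamma=1/\ell$ and $J=C\ln R$. For $|t|\le CT$ and $d\ge w$, the exponential in (10) is at most $e^{-3d/4\ell}$, because $T\ell\ln R\ll w$.

The excess charge up to atom $x$ is $Q_x=\sum_{y\le x}\delta n_y$. It commutes with the interaction in (4). The current $I_x=i[K_0,Q_x]$ is therefore bounded and supported near $x$.

A *letter* is an operator $Y[t]$, where $Y$ is one of the following:

- a phase $e^{i\varphi Q_x}$ with $|\varphi|\le\pi$, anchored at $x$;
- a single operator $c_i^\dagger$ or $c_i$, anchored at $x_i$;
- a pair $c_i^\dagger c_j$ with $d_{ij}\le\ell$, anchored at $x_i$.

A *word of size $n$* is a product of at most $n$ letters with times $|t|\le nT$. Its norm is at most one. The *weight* of a sum or integral of words is the total modulus of the coefficients.

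For $x\ge x_i$, put $q_x=1$ for the letter $c_i^\dagger$ and $q_x=-1$ for the letter $c_i$. In all other cases, including pairs, $q_x=0$. For a word, $q_x$ is the sum over its letters.

**Lemma 2.** *Two letters with times $O(T)$ and anchors at least $w$ apart commute up to a time-independent phase factor and a negligible error. The factor is one if neither is a single operator. If $x$ has distance $d_x\ge w$ from the anchors of a word $O$, then*

$$
X_x=(Q_x-q_x)O-OQ_x\quad\text{obeys}\quad\|X_x\|\le Ce^{-d_x/2\ell}. \tag{15}
$$

*Proof.* Let $Y$ be a letter at time zero whose anchor has distance $d\ge w$ from $x$. Then $[Q_x,Y]=q_xY$, and hence

$$
[Q_x[t],Y]-q_xY=\int_0^t[I_x[u],Y]\,du .
$$

If $Y$ is not a phase, (10) bounds the integrand. If $Y=e^{i\varphi Q_y}$, its norm is at most $\pi\|[I_x[u],Q_y]\|$. Since $I_x[u]$ conserves $N$, one may replace $Q_y$, up to sign, by the charge on the side of $y$ that does not contain $x$. Then (10) is summed over that side.

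In both cases the integral is at most $e^{-d/2\ell}$. Translation in time and the product rule give (15). Integration over $\varphi$ gives the exchange rule for a phase and any letter. The remaining exchanges follow directly from (10). ∎

#### 2. Charge fluctuations

Call a vector $\psi$ *tame* if $\|e^{\pm\lambda Q_x/T}\psi\|\le C$ for all $x$, with constants $\lambda>0$ and $C$ independent of $R$ and $L$.

**Lemma 3.** *The ground state is tame. Tameness is preserved by words, by $e^{iKt}$ with $|t|\le CT$, and by $Q_y/T$.*

*Proof.* Put $K(\lambda)=e^{\lambda Q_x}Ke^{-\lambda Q_x}$. Only the terms $h_y$ near $x$ are changed. For $|\lambda|\le1$, therefore,

$$
\|K(\lambda)-K\|\le C|\lambda|,\qquad\|K(\lambda)+K(-\lambda)-2K\|\le C\lambda^2 .
$$

The same holds for $K_0$. Let $\psi=e^{\lambda Q_x}\Phi_0$ and $Z(\lambda)=\|\psi\|^2$. Since $K(\lambda)\psi=0$ and $K(-\lambda)=K(\lambda)^\dagger$, one has $\langle\psi|K|\psi\rangle\le C\lambda^2Z(\lambda)$. With (1) this gives

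$$
(1-C\lambda^2/\Delta)\,Z(\lambda)\le Z(\lambda/2)^2 .
$$

This inequality is iterated as in Ref. [15]. The product $\prod_{l\ge0}(1-C4^{-l}\lambda^2/\Delta)^{-2^l}$ converges for small $\lambda$, and $Z(2^{-l}\lambda)^{2^l}\to1$ because $\langle Q_x\rangle=0$. Thus $Z$ is bounded on a fixed interval around zero, and $\Phi_0$ is tame.

Next, $\|e^{\lambda Q_x/T}e^{iKt}e^{-\lambda Q_x/T}\|\le e^{C|\lambda t|/T}$, and likewise for $K_0$. Phases commute with $Q_x$, and the other letters at time zero shift it by at most one. For $Q_y/T$, use the Cauchy-Schwarz inequality for the commuting operators $Q_x,Q_y$, and halve $\lambda$. ∎

Let $\zeta(Q)=S\zeta_0(Q/S)$, where $\zeta_0$ is smooth, has compact support, and equals its argument on $[-1,1]$. On tame vectors, $Q_x$ and $Q_xQ_y$ may be replaced by $\zeta(Q_x)$ and $\zeta(Q_x)\zeta(Q_y)$. The error is negligible because $S/T=R^{0.01}$.

By Fourier transformation, $\zeta(Q_x)$ is a superposition of phases of weight at most $CS$. The angles can be reduced to $[-\pi,\pi]$, since $e^{2\pi iQ_x}$ is a number.

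#### 3. Expansion in the Coulomb tail

**Lemma 4.** *Let $O$ be a word of size $n$ in which exactly one letter is not a phase. Let $\psi$ be tame, with $N_0+\nu$ electrons and $|\nu|\le1$. For every $k$ and $|t|\le T$,*

$$
\|O(t)\psi-O[t]\psi-O'\psi\|\le C\varepsilon^k . \tag{16}
$$

*Here $O'$ is a superposition of words of bounded size, of weight at most $C\varepsilon$. Each word consists of phases and the fermion operator of $O$, and $O'$ depends on $\psi$ only through $\nu$. Moreover:*

*(a) $\|KO\Phi_0\|\le C\ln R$.*

*(b) If the fermion operator is a pair, $\nu=0$, and $D\ge4kw$, then the words with an anchor at least $D/2$ from all anchors of $O$ have weight at most $CTS^2w/D^2$.*

*Proof.* Put $U=\nabla_x\nabla_y\tilde V$. Two summations by parts give

$$
W=\tfrac12\sum_{x,y<L}U(x,y)\,Q_xQ_y-Q_L\sum_{x<L}\nabla_x\tilde V(x,L)\,Q_x .
$$

The factor $Q_L=N-N_0$ is a bounded number on $\psi$ and on $O\psi$. In $WO\psi$, substitute $Q_x=Q_x'+q_x$. Since $q_x$ is a step function, sums of $U$ against it telescope. The result is

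$$
[W,O]\psi=\tfrac12\sum_{x,y<L}U(x,y)\bigl(Q'_xQ'_yO-OQ_xQ_y\bigr)\psi
+\sum_x\bigl(\alpha_xQ_xO+\alpha'_xOQ_x\bigr)\psi+\alpha_0O\psi . \tag{17}
$$

The coefficients $\alpha_x,\alpha_x',\alpha_0$ have total modulus at most $C/\ell$, by (5). They vanish for a pair with $\nu=0$.

Consider first the terms in which both $x$ and $y$ are at least $w$ from all anchors. The bracket in the double sum equals $Q'_xX_y+X_xQ_y$. By (15) and Lemma 3,

$$
\|X_xQ_y\psi\|\le CTe^{-d_x/2\ell},\qquad
\|Q_x'X_y\psi\|^2\le\|X_y\psi\|\,\|Q_x'^2X_y\psi\|\le CT^3e^{-d_y/2\ell}.
$$

As $\sum_x|U(x,y)|\le C/\ell^2$, the sum of these terms is negligible, uniformly in $L$.

The other terms of the double sum have $\sum|U|\le Cw/\ell^2$. In them and in the linear terms, replace each $Q$ by $\zeta(Q)$. Up to a negligible error, $[W,O]$ then acts on $\psi$ as a superposition of words of size $n+2$. Its weight is at most

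$$
C\,(S^2w/\ell^2+S/\ell)\le C\varepsilon/T .
$$

Statement (a) follows from $KO\Phi_0=[K_0,O]\Phi_0+[W,O]\Phi_0$ and $\|[K_0,O]\|\le C\ln R$.

Now use Duhamel's formula,

$$
O(t)\psi=O[t]\psi+i\int_0^te^{iK(t-u)}\,\bigl[W,O[u]\bigr]\,e^{-iK(t-u)}\psi\,du .
$$

The vector $e^{-iK(t-u)}\psi$ is tame and has the same $\nu$. The integral is therefore a superposition, of weight at most $C\varepsilon$, of vectors $O_1(t-u)\psi$ with new words $O_1$. Apply the same formula to these. After $k$ steps the terms that still contain the full evolution have weight at most $C\varepsilon^k$, which proves (16).

In case (b), each step adds anchors $x,y$, one of which is within $w$ of an old anchor. Reaching the distance $D/2$ in $k$ steps requires one step with $|x-y|\ge D/4k$. By the cubic decay of $U$, such a step has weight at most $CTS^2w/D^2$. ∎

#### 4. A single distant pair

Let $\Pi$ project onto the $N_0$-electron states with $K\le E_c-E_b/2$. Fix orbitals with $d_{ij}=r\ge\max(1,E_b^{-6})$, and take $R=r$. Define

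$$
\Lambda_n=\sup\|\Pi O\Phi_0\|\le1 ,
$$

where $O$ runs over the words of size $n$ made of one letter $c_i^\dagger$, one letter $c_j$, and phases. It will be shown that this class reproduces itself with a small factor.

The anchors of such a word leave a gap of length at least $r/n\ge w$ between $x_i$ and $x_j$. Collect the letters on the side of $x_i$ in a word $B_+$, and the others in $B_-$. By Lemma 2, up to negligible errors, $O$ is a phase factor times $B_-B_+$, and

$$
B_-B_+[t]=e^{i\vartheta}B_+[t]B_-\qquad(|t|\le T) \tag{18}
$$

with $\vartheta$ independent of $t$. For a unit vector $\Psi=\Pi\Psi$, put

$$
F_1(t)=\langle\Psi|B_-B_+(t)|\Phi_0\rangle,\qquad
F_2(t)=-e^{i\vartheta}\langle\Psi|B_+(t)B_-|\Phi_0\rangle .
$$

In $F_1$ the intermediate states have $N_0+1$ electrons, so all frequencies are at least $E_+$. In $F_2$ they have $N_0-1$ electrons, so all frequencies are at most

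$$
(E_c-E_b/2)-E_-=E_+-E_b/2 .
$$

After multiplication by $e^{-i(E_+-E_b/4)t}$, the two functions fit Lemma 1 with $\delta=E_b/4$. Here $\delta T\ge r^{0.01}/4$, so $e^{-\delta T/2}$ is negligible. By Lemma 4(a), $M\le C\ln r$.

Apply (16) to $B_+$, with $\psi=\Phi_0$ and with $\psi=B_-\Phi_0$. The leading terms cancel in $F_1+F_2$ by (18). The corrections are matrix elements of words in the original class, of some bounded size $n'$. Hence $\eta\le C(\varepsilon\Lambda_{n'}+\varepsilon^k)$. Lemma 1 with $t_0=\varepsilon^k$ yields

$$
\Lambda_n\le C\,(\varepsilon\Lambda_{n'}+\varepsilon^k)\ln r .
$$

After $k$ iterations, $\Lambda_2\le C(\varepsilon\ln r)^k$. Since $k$ is arbitrary, for every $p$,

$$
\|\Pi c_i^\dagger c_j\Phi_0\|\le C_p\,r^{-p}. \tag{19}
$$

For bounded $r$ this holds trivially.

#### 5. Summation along the chain

A direct sum of (19) over all positions would cost a factor $L$. It is avoided by estimating a Gram matrix through commutators, an idea found in Ref. [16].

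Let $P_\alpha$ run over the operators $c_i^\dagger c_j$ with $d_{ij}=r$. At most $2m^2$ of them share an anchor. Let $\chi$ be a fixed smooth bump, rescaled to have support within $\delta'=\frac12\min(E_b,\Delta)$ of $\omega$, with $0\le\chi\le1$ and $\chi(\omega)=1$. Define

$$
G_{\alpha\alpha'}=\langle P_\alpha^\dagger\,\chi(K)\,P_{\alpha'}\rangle .
$$

Each eigenstate contributes a positive semidefinite matrix to $G$. Keeping only $\Phi_s$ shows that

$$
\sum_{d_{ij}=r}|A_s(i,j)|^2\le\|G\| . \tag{20}
$$

By (19), $|G_{\alpha\alpha'}|\le Cr^{-2p}$.

A second estimate is needed when the two anchors have a large distance $D\ge r^8$. Write $\chi(E)=\int\hat\chi(t)e^{iEt}dt$, where $\int|\hat\chi|\le C$. As $\chi(-K)=0$,

$$
G_{\alpha\alpha'}=\int\hat\chi(t)\,\langle[P_\alpha^\dagger,P_{\alpha'}(t)]\rangle\,dt .
$$

This time take $R=D^{1/4}\ge r^2$. Then $r\le\ell$, so both operators are pair letters. Also $\delta'T\ge R^{0.09}/C$, so the times $|t|>T$ contribute negligibly.

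For $|t|\le T$, apply Lemma 4 to $P_{\alpha'}$, with $\psi=\Phi_0$ and with $\psi=P_\alpha^\dagger\Phi_0$. Choose $k$ such that $\varepsilon^k\le D^{-2}$. Both vectors have $\nu=0$, so the same $O'$ appears in both halves of the commutator.

Words whose anchors lie within $D/2$ of that of $P_{\alpha'}$ commute with $P_\alpha^\dagger$ up to a negligible error, by Lemma 2. The other words have weight at most $CR^{1.53}/D^2$, by Lemma 4(b). Thus

$$
|G_{\alpha\alpha'}|\le CD^{-3/2}\qquad(D\ge r^8).
$$

For $p\ge8$, use the first estimate for $D<r^p$ and the second otherwise. The row sums of $G$ then give

$$
\|G\|\le C\bigl(r^{p}\,r^{-2p}+r^{-p/2}\bigr)\le Cr^{-p/2}.
$$

Insert this in (20) and sum over all distances from $r$ onward. Since $p$ is arbitrary, Theorem 2 follows. ∎

## V. Conclusion

In an insulating molecule, binding in energy implies binding in space, with all electron correlations included. For Coulomb chains the electron-hole distance of a bright state below the charge gap is bounded independently of the length. For screened systems it obeys the optimal square-root law. As a consequence for photoconduction, a bright state whose charges separate without limit cannot remain a finite energy below the charge gap.

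The bounds take $\Delta$ and $E_b$ as input. That these stay positive for LPPP is not proved here, and the constants are too crude to select a numerical value such as 4 Å or 7 Å. States above the charge gap are not covered. For Coulomb chains, the optimal power of $1/E_b$ lies between 1 and 6 and remains open.
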